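\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)}, itemsep=2pt}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
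\newcommand{\q}{\mathfrak{q}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\FC}{\mathsf{FC}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Profinite invariance of jump loci]{Profinite invariance of jump loci\\ for all finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suciu showed that the profinite completion of the fundamental group of a
smooth quasi-projective variety or a compact K\"ahler manifold determines
its complex jump loci in degree one, up to isogeny.  We prove this for
every finitely generated group, with one isogeny that serves over all
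algebraically closed fields at once.  The result extends to higher degrees
for aspherical spaces with good fundamental groups, and for
Galois-conjugate varieties, singular ones included.  The isogeny cannot be
replaced by an isomorphism, even for aspherical projective surfaces; this
answers a question of Suciu.  As applications, the non-cyclotomic part of
the multivariable Alexander polynomial is a profinite invariant of finitely
generated groups, and the Bieri--Neumann--Strebel invariant and finite
presentability are profinite invariants of finitely generated metabelian
groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sect:intro}

\subsection{Finite quotients and Alexander invariants}

Let $G_1$ and $G_2$ be finitely generated groups, with abelianizations
$A_1$ and $A_2$, and let $\phi\colon\wh{G_1}\to\wh{G_2}$ be an isomorphism
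of their profinite completions.  The induced isomorphism
$\phi_\ab\colon\wh{A_1}\to\wh{A_2}$ may move $A_1$ away from $A_2$.  This
is the main obstacle to comparing invariants that live in the group rings
$\Z[A_i]$, such as Alexander polynomials.  One says that $\phi$ is
\emph{rigidified} by an isomorphism $\psi\colon A_1\to A_2$, with unit
$u\in\wh\Z^\times$, when $\phi_\ab=u\cdot(\psi\otimes\wh\Z)$, and that
$\phi$ is \emph{regular} when this holds with $u=\pm1$; see
\cite{BF,Liu,Suciu}.

In rank one the obstacle is understood.  Ueki \cite{Ueki}, extending work
of Boileau and Friedl \cite{BF}, proved that the Alexander polynomial of a
knot is a profinite invariant, and Hanany \cite[Cor.~1.5]{Hanany} showed
that a root which is not a root of unity forces $u=\pm1$.  In higher rank,
Cheetham-West, Ma, Ueki, and Yao \cite{CMUY} compared twisted multivariable
Alexander polynomials when $\phi$ is regular or rigidified; for a general
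$\phi$, they matched the ideals that these polynomials generate in the
completed group rings.  Regularity is known for hyperbolic $3$-manifold
groups \cite{Liu,Xu,Hanany}, but it already fails for free groups.

\subsection{Jump loci}

Let $X$ be a connected CW-complex with finite $q$-skeleton and fundamental
group $G$, and let $\kk$ be an algebraically closed field.  The \emph{jump
loci}, or characteristic varieties, of $X$ in degree $q$ are
\[
\VV^q_s(X,\kk)=\{\rho\in\Hom(G,\kk^\times):
\dim_\kk H_q(X;\kk_\rho)\ge s\},\qquad s\ge1 .
\]
Suciu \cite{Suciu} proved that, when $G_i=\pi_1(X_i)$ for smooth
quasi-projective varieties or compact K\"ahler manifolds $X_i$, every
$\phi$ yields an isogeny of character groups matching the loci
$\VV^1_s(X_i,\C)$.  His proof matches the torsion points and takes Zariski
closures.  It is confined to characteristic zero \cite[Rem.~2.6]{Suciu},
and it needs the loci to be finite unions of torsion-translated subtori,
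his Property~$\mathsf{TT}$.  For a general group, a component may have no
torsion points at all.  He asks whether, for arbitrary finitely generated
groups, the loci are matched by an isomorphism $A_1\to A_2$
\cite[Question~2.9]{Suciu}, and leaves this open even under
Property~$\mathsf{TT}$ \cite[Rem.~6.5]{Suciu}.

\subsection{Results}

We remove both Property~$\mathsf{TT}$ and the restriction on the
characteristic.  A homomorphism $L\colon A_1\to A_2$ acts on characters by
$L^\vee\rho=\rho\circ L$.  If $L$ is injective with finite cokernel, then
$L^\vee$ is an \emph{isogeny}: it is onto, with finite kernel.

\begin{theoremalph}
\label{thm:loci}
Let $X_1$ and $X_2$ be connected CW-complexes with finite $1$-skeleta and
fundamental groups $G_1$ and $G_2$, and let
$\phi\colon\wh{G_1}\to\wh{G_2}$ be an isomorphism.
\begin{enumerate}
\item\label{loci-isog}
Given $m\ge1$, there is an injection $L\colon A_1\to A_2$ with finite
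cokernel, congruent to $\phi_\ab$ modulo $m$, with the following property.
For every algebraically closed field $\kk$ and every $s\ge1$, the
assignment $Z\mapsto L^\vee(Z)$ is a bijection from the irreducible
components of $\VV^1_s(X_2,\kk)$ to those of $\VV^1_s(X_1,\kk)$, and
corresponding components are isomorphic as varieties.
\item\label{loci-rigid}
Suppose that $\phi$ is rigidified by $\psi$, with unit $u$.  If $u=\pm1$,
then $(u\psi)^\vee$ carries $\VV^1_s(X_2,\kk)$ onto $\VV^1_s(X_1,\kk)$ for
every $\kk$.  If $u\ne\pm1$, then these loci are finite unions of
torsion-translated subtori for every $\kk$, and $\psi^\vee$ carries one
onto the other when $\kk$ has characteristic zero.
\item\label{loci-all}
Suppose that the $X_i$ are aspherical of finite type and the $G_i$ are good
in the sense of Serre; or that $X_1$ is any connected complex algebraic
variety, $X_2=X_1^\sigma$ for some $\sigma\in\Aut(\C)$, and $\phi$ is
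induced by $\sigma$.  Then \ref{loci-isog} and \ref{loci-rigid} hold for
$\VV^q_s$ in every degree $q\ge1$.
\end{enumerate}
A single $L$ serves for any finite set of these degrees, and for the
pull-backs of the loci of finitely many pairs of corresponding finite
covers.
\end{theoremalph}

Thus Property~$\mathsf{TT}$, a hypothesis in \cite{Suciu}, becomes a
conclusion in part~\ref{loci-rigid}.  The isogeny in part~\ref{loci-isog}
cannot be improved to an isomorphism, so Suciu's question has a negative
answer, even for the spaces he considers.

\begin{theoremalph}
\label{thm:sharp}
There are aspherical smooth projective surfaces $X_1$ and $X_2$ with
$\wh{G_1}\cong\wh{G_2}$, for which no isomorphism $\psi\colon A_1\to A_2$
satisfies $\psi^\vee(\VV^1_1(X_2,\C))=\VV^1_1(X_1,\C)$.
\end{theoremalph}

For the first application, put $H_i=A_i/\Tors A_i$, and let
$\Delta_i\in\Z[H_i]$ be the Alexander polynomial of $G_i$.  We write
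$\doteq$ for equality up to a unit.  An irreducible element of $\Z[H_i]$ is
\emph{cyclotomic of order $n$} if, up to a unit, it is the $n$th cyclotomic
polynomial in a primitive element of $H_i$.  When $\Delta_i\ne0$, let
$\Delta_i^*$ be the product of its non-cyclotomic irreducible factors, with
their multiplicities.

\begin{theoremalph}
\label{thm:alex}
Let $G_1$ and $G_2$ be finitely generated, and let
$\phi\colon\wh{G_1}\to\wh{G_2}$ be an isomorphism.  Then $\Delta_1=0$ if
and only if $\Delta_2=0$.  If they are nonzero, the following hold.
\begin{enumerate}
\item\label{alex-cyc}
The cyclotomic factors of $\Delta_1$ and $\Delta_2$ correspond bijectively,
with the same orders and multiplicities.
\item\label{alex-non}
Some isomorphism $\psi\colon H_1\to H_2$ satisfies
$\psi(\Delta_1^*)\doteq\Delta_2^*$ and agrees with $\phi_\ab$ on the ratio
of any two monomials of $\Delta_1^*$.
\item\label{alex-reg}
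If the Newton polytope of $\Delta_1^*$ has dimension $b_1(G_1)$, then
$\phi$ is regular and $\phi_\ab(\Delta_1)\doteq\Delta_2$.
\end{enumerate}
\end{theoremalph}

Part~\ref{alex-reg} extends Hanany's criterion to any number of variables,
with no prior assumption that $\phi$ is rigidified.

The second application uses all characteristics at once.  Hughes, Llosa
Isenrich, Py, Stover, and Vidussi ask whether the BNS invariants $\Sigma^1$
of profinitely isomorphic groups correspond under a rational linear
isomorphism, and they prove this for K\"ahler groups
\cite[Question~1.8 and Thm.~D]{HLPSV}.  We prove it for metabelian groups.

\begin{theoremalph}
\label{thm:sigma}
Let $G_1$ and $G_2$ be finitely generated groups with
$\wh{G_1}\cong\wh{G_2}$.
\begin{enumerate}
\item\label{sigma-bns}
For $L$ as in Theorem~\textup{\ref{thm:loci}\ref{loci-isog}}, the dual
isomorphism $H^1(G_2;\R)\to H^1(G_1;\R)$ carries $\Sigma^1(G_2/G_2'')$ onto
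$\Sigma^1(G_1/G_1'')$.
\item\label{sigma-fp}
The group $G_1/G_1''$ is finitely presented if and only if $G_2/G_2''$ is.
In particular, if $G_1$ is finitely presented and metabelian and $G_2$ is
residually finite, then $G_2$ is finitely presented.
\end{enumerate}
\end{theoremalph}

Finite presentability is not a profinite invariant of residually finite
groups in general \cite{Lubotzky}.  Nor is part~\ref{sigma-fp} a
consequence of profinite rigidity, since infinitely many finitely presented
metabelian groups can share a completion \cite{Pickel}.

\subsection{The method}

We test the equations of the loci on all finite commutative rings, not just
on fields.  This lets $\phi_\ab$ identify the formal neighborhoods of
points over $\overline\F_p$.  From there we show that each component is
defined, modulo the elements of $A_i$ that are identically $1$ on it, by
equations in monomials on which $\phi_\ab$ is integral
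(Theorem~\ref{thm:primes}).  This is the main new result behind
Theorems~\ref{thm:loci}, \ref{thm:alex}, and~\ref{thm:sigma}.  A problem of
the same kind, for curves in their Jacobians over $\overline\F_p$, is
studied by Bogomolov, Korotiaev, and Tschinkel \cite{BKT}.

Three techniques are borrowed.  Linear independence over fields of $p^n$th
powers is a tool from the study of unit equations in characteristic $p$
\cite{AV,Voloch}; our use of it is closest to Sun's \cite[Prop.~1]{Sun}.
The Kummer-theoretic Lemma~\ref{lem:separate} follows the method of
Chevalley \cite{Chevalley} and of the support problem \cite{CS}, which
Wykowski \cite{Wykowski} applied to profinite rigidity.  The approximation
of $\phi_\ab$ by $L$ is an inhomogeneous version of
\cite[Prop.~6.3]{Suciu}, and is related to Liu's specializations
\cite{Liu}.

\subsection{Organization}

Section~\ref{sect:ideals} states the general form of
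Theorem~\ref{thm:loci} and reduces it to a question about ideals.
Section~\ref{sect:circuits} carries the equations of a component across
$\phi_\ab$.  Section~\ref{sect:isogeny} deduces Theorems~\ref{thm:primes}
and~\ref{thm:loci}, and gives the example of Theorem~\ref{thm:sharp}.
Section~\ref{sect:applications} proves Theorems~\ref{thm:alex}
and~\ref{thm:sigma}.

\section{From finite coefficients to matched ideals}
\label{sect:ideals}

This section isolates the one hypothesis on $\phi$ that we need, and turns
it into a relation between the ideals defining the loci.  Rings are
commutative, apart from group rings of nonabelian groups, and abelian
groups are written multiplicatively unless we say otherwise.  For a
finitely generated abelian group $A$ we regard $A$ as a subgroup of
$\wh A$.  We use freely that completion is exact on such groups, that
$A\cap\wh B=B$ for $B\le A$, and that $\wh A/A$ is torsion-free.

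\subsection{Condition \texorpdfstring{$\FC_q$}{FCq}}

The action of $G_2$ on a finite module $M$ extends to $\wh{G_2}$.  Pulling
it back along $\phi$ gives a $G_1$-module $M^\phi$.

\begin{definition}
The isomorphism $\phi$ satisfies $\FC_q$ if both $X_i$ have finite
$q$-skeleta and $|H^q(X_1;M^\phi)|=|H^q(X_2;M)|$ for every finite
$G_2$-module $M$.
\end{definition}

\begin{proposition}
\label{prop:FC}
Condition $\FC_1$ always holds.  In the two situations of
Theorem~\textup{\ref{thm:loci}\ref{loci-all}}, condition $\FC_q$ holds for
all $q$.
\end{proposition}

\begin{proof}
For finite $M$, the map $H^q(\wh G;M)\to H^q(G;M)$ is bijective when
$q\le1$, and goodness means that it is bijective for all $q$
\cite[Ch.~I, \S2.6]{Serre-GC}.  Also $H^q(X;M)=H^q(G;M)$ if $q\le1$ or $X$
is aspherical.  It remains to treat conjugate varieties, which have the
homotopy type of finite complexes.  There $\phi$ is induced by the
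isomorphism of schemes between $X_1$ and $X_1^\sigma$, under which $M^\phi$
and $M$ define the same \'etale sheaf.  By Artin's comparison theorem
\cite[Exp.~XVI, Thm.~4.1]{SGA4}, both groups in $\FC_q$ are the \'etale
cohomology of that sheaf.
\end{proof}

Finite-index subgroups $N_i\le G_i$ \emph{correspond} if $\phi$ matches the
closures of their images.  For $N\le G$ of finite index, with associated
cover $X_N\to X$, put
\[
\VV^q_s(X;N,\kk)=\{\rho\in\Hom(G,\kk^\times):
\rho|_N\in\VV^q_s(X_N,\kk)\}.
\]
By Proposition~\ref{prop:FC}, the next statement contains
Theorem~\ref{thm:loci}.

\begin{theorem}
\label{thm:main}
Fix finitely many degrees $q\ge1$ in which $\FC_q$ holds, and finitely many
corresponding pairs $(N_1,N_2)$.  Then parts~\ref{loci-isog}
and~\ref{loci-rigid} of Theorem~\textup{\ref{thm:loci}} hold, with a single
$L$, for all the loci $\VV^q_s(X_i;N_i,\kk)$.
\end{theorem}

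Condition $\FC_q$ asks more than the equality of Betti numbers of cyclic
covers used in \cite[Thm.~2.4]{Suciu}, but it holds in both cases where
that equality is established there.

\subsection{Matched ideals}

Let $A_1,A_2$ be finitely generated abelian groups, put
$\Lambda_i=\Z[A_i]$, and let $\Phi\colon\wh{A_1}\to\wh{A_2}$ be an
isomorphism.  For a finite ring $S$, a character $\rho\colon A_2\to
S^\times$ has a continuous extension $\wh\rho$ to $\wh{A_2}$, and we put
$\rho^\Phi=\wh\rho\circ\Phi|_{A_1}$.  We use the same letter for a
character and for the ring homomorphism it induces.

\begin{definition}
Ideals $I_i\subseteq\Lambda_i$ are \emph{$\Phi$-matched} if
$\rho^\Phi(I_1)S=\rho(I_2)S$ for all such $S$ and $\rho$.
\end{definition}

The relation is symmetric, with $\Phi^{-1}$ in place of $\Phi$.  The
equality extends to finite-dimensional $\overline\F_p$-algebras $S$, whose
finitely generated subrings are finite.  Every ideal of a finitely
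generated ring is an intersection of ideals of finite index.  So if
$(I_1,I_2)$ and $(J_1,J_2)$ are matched pairs, then
\begin{equation}
\label{eq:inclusion}
I_1\subseteq J_1\iff I_2\subseteq J_2 .
\end{equation}
We write $V(I,\kk)\subseteq\Hom(A,\kk^\times)$ for the zero set of
$I\subseteq\Z[A]$, with its reduced structure.  Recall that Fitting ideals
commute with base change, and that $V(\Fitt_jP,\kk)$ is the set of $\rho$
with $\dim P\otimes\kk_\rho>j$.

\begin{lemma}
\label{lem:count}
Let $P_i$ be finitely generated $\Lambda_i$-modules and let $c_1,c_2\ge0$
be integers.  Suppose that, for every finite $\Lambda_2$-module $M$,
\[
|\Hom_{\Lambda_1}(P_1,M^\Phi)|\,|M|^{-c_1}
=|\Hom_{\Lambda_2}(P_2,M)|\,|M|^{-c_2}.
\]
Then $\Fitt_{j+c_1}P_1$ and $\Fitt_{j+c_2}P_2$ are $\Phi$-matched for all
$j\ge0$.
\end{lemma}

\begin{proof}
We use Lov\'asz's counting argument \cite{Lovasz}.  Given $S$ and $\rho$,
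put $Q_1=(P_1\otimes_{\rho^\Phi}S)\oplus S^{c_2}$ and
$Q_2=(P_2\otimes_\rho S)\oplus S^{c_1}$.  These finite $S$-modules have
equally many homomorphisms to each finite $S$-module $M$.  Sorting
homomorphisms by their images and inducting on $|M|$, we find that they
have equally many epimorphisms onto $M$.  Hence each $Q_i$ maps onto the
other, and $Q_1\cong Q_2$.  Now compare their Fitting ideals of index
$j+c_1+c_2$.
\end{proof}

\begin{proposition}
\label{prop:matched}
If $\phi$ satisfies $\FC_q$ and $N_1,N_2$ correspond, then for each $s\ge1$
there are $\phi_\ab$-matched ideals $I_i$ such that
$\VV^q_s(X_i;N_i,\kk)=V(I_i,\kk)$ for all $\kk$.  For large $s$ they are
the unit ideals.
\end{proposition}

\begin{proof}
Drop the index $i$, and consider the complex of free $\Lambda$-modules
$C_*=\Lambda\otimes_{\Z N}C_*(\widetilde X)$.  Let $c$ be the rank of
$C_{q-1}$, and put $P=\coker\partial_{q+1}\oplus\coker\partial_q$, a
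finitely generated module.  Counting dimensions gives
\begin{equation}
\label{eq:depth}
\dim H_q(X_N;\kk_\rho)=\dim(P\otimes\kk_\rho)-c ,
\end{equation}
so $I=\Fitt_{s-1+c}P$ defines the locus.  For a finite $\Lambda$-module
$M$, the group $\Hom_\Lambda(P,M)$ is the direct sum of the groups of
$q$-cocycles and $(q-1)$-cocycles of $X_N$ with values in $M$.  Therefore
\[
|\Hom_\Lambda(P,M)|\,|M|^{-c}=|H^q(X_N;M)|
=|H^q(X;\operatorname{Map}(G/N,M))|,
\]
the second equality being Shapiro's lemma.  Since $\phi$ identifies
$G_1/N_1$ with $G_2/N_2$ equivariantly, $\FC_q$ supplies the hypothesis of
Lemma~\ref{lem:count}.
\end{proof}

\section{Transporting the equations of a component}
\label{sect:circuits}

This section proves Proposition~\ref{prop:pass}, first in positive
characteristic and then, by reduction, in characteristic zero.  Throughout,
$I_1$ and $I_2$ are $\Phi$-matched ideals.

\subsection{Circuits}

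Let $Y\subseteq\Hom(A,\kk^\times)$ be closed and irreducible.  Each
$a\in A$ is a unit of the coordinate ring $\kk[Y]$.  Let $\Gamma(Y)$ be the
image of $A$ in $\kk[Y]^\times$.  A \emph{circuit} of $Y$ is an expression
\begin{equation}
\label{eq:circuit}
f=1-\sum_{j=1}^r c_ja_j,\qquad c_j\in\kk^\times,\ a_j\in A,
\end{equation}
that vanishes on $Y$, where $a_1,\dots,a_r$ are $\kk$-linearly independent
on $Y$.  The ideal of $Y$ in $\kk[A]$ is generated by circuits.  To see
this, choose a subset of $A$ that is a basis of $\kk[Y]$, expand each
$a\in A$ in that basis, and divide the resulting relation by $a$.  As
$\kk[A]$ is Noetherian, finitely many circuits suffice.

For $Z\subseteq\Hom(A_2,\kk^\times)$ closed and irreducible, let
$\xi_Z\colon A_1\to\wh{\Gamma(Z)}$ be $\Phi$ followed by the projection.
A circuit \eqref{eq:circuit} with $a_j\in A_1$ \emph{passes to $Z$} if the
elements $\xi_Z(a_j)$ lie in $\Gamma(Z)$, are $\kk$-linearly independent,
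and satisfy $\sum_jc_j\xi_Z(a_j)=1$.

\begin{proposition}
\label{prop:pass}
Let $\kk$ be $\overline\F_p$ or $\overline\Q$.  For each irreducible
component $Y$ of $V(I_1,\kk)$, let $\FF(Y)$ be any finite set of circuits
generating its ideal.  Then for every irreducible component $Z$ of
$V(I_2,\kk)$ there is a $Y$ such that all members of $\FF(Y)$ pass to $Z$.
\end{proposition}

\subsection{A separation lemma}

In both characteristics we first obtain, at each closed point, one of
finitely many systems of congruences.  The following lemma shows that one
of the systems holds exactly.  It uses two classical results.  The unit
group of a finitely generated domain is finitely generated
\cite[Ch.~2, \S7]{Lang}.  In a connected finite \'etale Galois cover of the
spectrum of an infinite, normal, finitely generated domain, every element
of the Galois group is the Frobenius at some closed point
\cite[Thm.~7]{Serre-zeta}.

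\begin{lemma}
\label{lem:separate}
Let $R$ be a finitely generated domain, let $\Gamma\le R^\times$, and let
$\delta_1,\dots,\delta_h$ be nontrivial elements of $\wh\Gamma$.  If $R$
has characteristic $p>0$, assume that their pro-$p$ components are trivial.
Then for some maximal ideal $\m$, every $\delta_\nu$ has nontrivial image
under $\wh\Gamma\to(R/\m)^\times$.
\end{lemma}

\begin{proof}
We are free to enlarge $R$ to a finitely generated domain, and $\Gamma$ to
its unit group.  A $\delta_\nu$ of finite order lies in $\Gamma$, and is
dealt with by inverting $\delta_\nu-1$.  So assume that $h\ge1$ and all
$\delta_\nu$ have infinite order; in particular, $R$ is infinite.  Assume
also that $R$ is normal, with fraction field $F$, and that
$\Gamma=R^\times$.  Then $\Gamma\cap(F^\times)^n=\Gamma^n$ for all $n$, and
$F$ contains a finite number $w$ of roots of unity.

Choose $n$, invertible in $F$, such that each $\delta_\nu$ has order
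greater than $hw$ in $\wh\Gamma/\wh\Gamma^n=\Gamma/\Gamma^n$, and let
$x_\nu\in\Gamma$ represent its class.  Put $F_n=F(\mu_n)$.  The kernel of
$F^\times/(F^\times)^n\to F_n^\times/(F_n^\times)^n$ is
$H^1(\Gal(F_n/F),\mu_n)$.  A central element of a group acts trivially on
its cohomology, so this kernel is killed by $t-1$ for each
$t\in\Gal(F_n/F)\le(\Z/n)^\times$.  It is also killed by $n$.  The greatest
common divisor of these integers is $|\mu_n(F)|$, which divides $w$.

It follows that the Kummer character of $x_\nu$ on
$\Gal(F_n(\Gamma^{1/n})/F_n)$ has order greater than $h$.  A finite group
is not a union of $h$ subgroups of index greater than $h$, so some $\tau$
lies in none of the kernels of these characters.  The extension is
unramified over the normalization of $R[1/n]$ in $F_n$.  At a maximal ideal
with Frobenius $\tau$, no $x_\nu$ is an $n$th power in the residue field.
The image of $\delta_\nu$ differs from that of $x_\nu$ by an $n$th power,
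so it is not $1$.
\end{proof}

\subsection{Positive characteristic}

Let $\kk=\overline\F_p$, and let $F$ be the function field of an
irreducible $\kk$-variety of dimension $d$.  We need two facts.

First, $F^\times/\kk^\times$ is free abelian, since it embeds in the
divisor group of a normal projective model.  Hence
$\bigcap_nF^{p^n}=\kk$.  Consequently, $\kk$-linearly independent elements
$a_1,\dots,a_r$ of $F$ remain independent over $F^{p^n}$ for large $n$.
Indeed, their rank over $F^{p^n}$ is nondecreasing in $n$, so some subset
is a basis of their span for all large $n$.  The coordinates of any other
$a_j$ in that basis lie in $\bigcap_nF^{p^n}=\kk$, so there is no other
$a_j$.

Second, let $E$ be the fraction field of the completed local ring
$\kk[[t_1,\dots,t_d]]$ at a smooth point, with local parameters $t_l\in F$.
Then
\begin{equation}
\label{eq:disjoint}
F\text{ and }E^{p^n}\text{ are linearly disjoint over }F^{p^n}.
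\end{equation}
Indeed, the $p^{nd}$ monomials in the $t_l$ with exponents below $p^n$ are
independent over $E^{p^n}$, and $[F:F^{p^n}]=p^{nd}$.

\begin{proof}[Proof of Proposition~\textup{\ref{prop:pass}} for $\kk=\overline\F_p$]
Write $V_i=V(I_i,\kk)$, $F=\kk(Z)$, $\Gamma=\Gamma(Z)$, and $\xi=\xi_Z$.
Let $Z^\circ$ be the dense open set of points of $Z$ at which $V_2$ is
smooth.

\emph{Step 1: formal neighborhoods.}  Let $\rho\in Z^\circ$, so that
$\rho^\Phi\in V_1$.  Let $\OO_2$ and $\OO_1$ be the completions of
$\kk[A_2]$ at $\rho$ and of $\kk[A_1]$ at $\rho^\Phi$.  The group $A_i$ has
finite image in each Artinian quotient of $\OO_i$, so $A_i\to\OO_i^\times$
extends continuously to $\wh{A_i}$.  Composing with $\Phi$ gives a local
$\kk$-homomorphism $\OO_1\to\OO_2$, and composing with $\Phi^{-1}$ gives
its inverse.  This isomorphism carries $I_1\OO_1$ onto $I_2\OO_2$, because
it does so modulo every power of the maximal ideal.

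The completed local rings of a reduced variety are reduced
\cite[7.8.3]{EGA}.  Passing to radicals thus gives an isomorphism
$\iota_\rho\colon\wh\OO_{V_1,\rho^\Phi}\to\wh\OO_{V_2,\rho}$.  Hence
$\rho^\Phi$ is a smooth point of $V_1$, and lies on a unique component
$Y(\rho)$.  Let $E_\rho$ be the fraction field of
$\wh\OO_{V_2,\rho}=\wh\OO_{Z,\rho}$.  It contains both $F$ and
$\iota_\rho(\kk(Y(\rho)))$, and \eqref{eq:disjoint} applies to each.  If
$e_\rho\colon\wh\Gamma\to\wh\OO_{Z,\rho}^\times$ is the continuous
extension of the inclusion of $\Gamma$, then
\[
\iota_\rho(a)=e_\rho(\xi(a))\qquad\text{for all }a\in A_1 .
\]

\emph{Step 2: the monomials of a circuit are rational.}  Let $Y$ occur as
some $Y(\rho)$, and let $f=1-\sum c_ja_j$ belong to $\FF(Y)$.  Choose $n$
such that the $a_j$ are independent over $\kk(Y)^{p^n}$, and write
$\xi(a_j)=x_j\varepsilon_j^{p^n}$ with $x_j\in\Gamma$ and
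$\varepsilon_j\in\wh\Gamma$.  These choices do not involve $\rho$.

Let $\rho$ be any point with $Y(\rho)=Y$.  By \eqref{eq:disjoint} for
$\kk(Y)$, the elements $\iota_\rho(a_j)=x_je_\rho(\varepsilon_j)^{p^n}$ are
independent over $E_\rho^{p^n}$, and therefore so are the $x_j$.  Applying
$\iota_\rho$ to $f$ gives
\begin{equation}
\label{eq:local-relation}
1=\sum_jc_j\,e_\rho(\varepsilon_j)^{p^n}x_j ,
\end{equation}
a relation with coefficients in $E_\rho^{p^n}$.  By \eqref{eq:disjoint} for
$F$, the elements $1,x_1,\dots,x_r$ are then dependent over $F^{p^n}$.  So
$1=\sum w_jx_j$ for unique $w_j\in F^{p^n}$, which do not depend on $\rho$.
Comparison with \eqref{eq:local-relation} gives
$w_j=c_je_\rho(\varepsilon_j)^{p^n}$.  Setting
$y_{f,j}=w_jx_j/c_j\in F^\times$, we obtain
\begin{equation}
\label{eq:rational}
e_\rho(\xi(a_j))=y_{f,j}\qquad\text{whenever }Y(\rho)=Y .
\end{equation}
In particular, the $y_{f,j}$ are independent over $\kk$, and
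$\sum_jc_jy_{f,j}=1$.

\emph{Step 3: from local to global.}  Let $\Gamma^+\le F^\times$ be
generated by $\Gamma$ and the finitely many $y_{f,j}$.  Choose
$0\ne g\in\kk[Z]$ such that $U=\{g\ne0\}$ lies in $Z^\circ$ and
$\Gamma^+\le\kk[U]^\times$.  For $\rho\in U$, the map $e_\rho$ extends to
$\wh{\Gamma^+}$.  From now on, $Y$ ranges over the components $Y(\rho)$
with $\rho\in U$.  We claim that for one of them, all the elements
$\xi(a_j)y_{f,j}^{-1}\in\wh{\Gamma^+}$ with $f\in\FF(Y)$ are trivial.  This
will finish the proof, since $\Gamma^+\cap\wh\Gamma=\Gamma$.

Suppose instead that each $Y$ has a nontrivial such element $\delta_Y$.  By
\eqref{eq:rational}, $e_\rho(\delta_{Y(\rho)})=1$ for all $\rho\in U$.  We
check that $\delta_Y$ has trivial pro-$p$ component.  For each $n$, write
$\delta_Y=z_n\varepsilon^{p^n}$ with $z_n\in\Gamma^+$ and
$\varepsilon\in\wh{\Gamma^+}$.  Applying $e_\rho$ at a point with
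$Y(\rho)=Y$ shows that $z_n\in F\cap E_\rho^{p^n}=F^{p^n}$.  The image of
$\Gamma^+$ in the free abelian group $F^\times/\kk^\times$ has finite index
in its saturation; let $p^b$ be the $p$-part of this index.  The group
$\Gamma^+\cap\kk^\times$ is finite of order prime to $p$.  So $z_n$ is a
$p^{n-b}$th power in $\Gamma^+$ for $n\ge b$.  Thus $\delta_Y$ is divisible
by every power of $p$, as required.

Let $R\subseteq\kk[U]$ be the subring generated by $\Gamma^+$ and $g^{-1}$.
By Lemma~\ref{lem:separate}, all the $\delta_Y$ are nontrivial modulo some
maximal ideal of $R$.  As $\kk[U]=\kk\cdot R$ is integral over $R$, a point
$\rho\in U$ lies above that ideal.  Then $e_\rho(\delta_{Y(\rho)})$ has
residue different from $1$, a contradiction.
\end{proof}

\begin{remark}
The independence in Step~2 comes from the invertibility of $\Phi$, and is
essential.  In $\F_p(t)$, the profinite limits of $t^{p^{n!}}$ and
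$(1-t)^{p^{n!}}$ add up to $1$ in almost every completion, although neither
is a rational function \cite[Ex.~1]{Sun}.
\end{remark}

\subsection{Characteristic zero}

\begin{proof}[Proof of Proposition~\textup{\ref{prop:pass}} for $\kk=\overline\Q$]
\emph{Step 1: spreading out.}  Choose a number field over which $Z$, all
the $Y$, and all the chosen circuits are defined.  Let $\oo$ be its ring of
integers with one nonzero integer inverted; to \emph{shrink} is to invert
another.  Let $C\le A_2$ be the group of elements that are constant on $Z$,
and $\kappa(c)$ the value of $c\in C$.  After shrinking, the coefficients
of the circuits and the values of $\kappa$ lie in $\oo^\times$.  For a
maximal ideal $\n$ of $\oo$, let $\kk_\n$ be an algebraic closure of
$\oo/\n$.  Let $Y_\n$ and $Z_\n$ be the fibers over $\kk_\n$ of the
closures of $Y$ and $Z$ in $\Spec\oo[A_1]$ and $\Spec\oo[A_2]$.  After
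shrinking again, we have the following.
\begin{enumerate}[label=(\alph*)]
\item\label{sp-ind}
A given finite family in $A_2$ is linearly independent on $Z$ if and only
if it is so on $Z_\n$, with finitely many exceptional $\n$ depending on the
family.  The same holds for $A_1$ and each $Y$.
\item\label{sp-comp}
$Z_\n$ is an irreducible component of $V(I_2,\kk_\n)$, the $Y_\n$ are the
distinct irreducible components of $V(I_1,\kk_\n)$, and $\FF(Y)$ reduces to
a set of circuits generating the ideal of $Y_\n$.
\item\label{sp-const}
Every element of $A_2$ that is constant on $Z_\n$ lies in $C$.
\end{enumerate}
For \ref{sp-ind}, reduce either a linear relation or a nonzero determinant
of values at algebraic points.  Statement \ref{sp-comp} follows from
\ref{sp-ind}, since geometric integrality, inclusions and non-inclusions of
closed sets, and generation of ideals spread out from the generic fiber
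\cite[\S9, in particular 9.7.7]{EGA}.  For \ref{sp-const}, the closed
subgroup generated by $ZZ^{-1}$ has annihilator $C$, so it equals
$\Hom(A_2/C,\kk^\times)$.  It is connected, and is a product of finitely
many copies of $ZZ^{-1}$ \cite[Prop.~2.2]{Borel}.  So $A_2/C$ is
torsion-free.  Surjectivity of the product map spreads out, so
$Z_\n Z_\n^{-1}$ generates $\Hom(A_2/C,\kk_\n^\times)$, whose annihilator
is again $C$.

\emph{Step 2: reduction to constants.}  By \ref{sp-comp} and the case
already proved, for each $\n$ we can choose a component $Y(\n)$ such that
the reductions of all members of $\FF(Y(\n))$ pass to $Z_\n$.  After
shrinking, each $Y$ that is chosen is chosen for infinitely many $\n$.  Fix
such a $Y$, and $f=1-\sum c_ja_j$ in $\FF(Y)$.  By \ref{sp-const}, the
kernel of $A_2\to\Gamma(Z_\n)$ lies in $C$.  So we can write
\[
\Phi(a_j)=b_j\lambda_j,\qquad b_j\in A_2,\ \lambda_j\in\wh C .
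\]
Fix these factorizations, put
$\kappa_j=\wh\kappa(\lambda_j)\in\wh{\oo^\times}$, and let $\kappa_j(\n)$
be the image of $\kappa_j$ in $(\oo/\n)^\times$.  Then
$\xi_{Z_\n}(a_j)=\kappa_j(\n)\,b_j$.  So whenever $Y(\n)=Y$, the $b_j$ are
independent on $Z_\n$, and $1=\sum c_j\kappa_j(\n)b_j$ there.

Since this happens for infinitely many $\n$, statement \ref{sp-ind} shows
that the $b_j$ are independent on $Z$, and that $1=\sum c_j'b_j$ on $Z$ for
some $c_j'$ in our number field.  Shrink so that this relation can be
reduced.  Comparing coefficients gives
\begin{equation}
\label{eq:congruence}
c_j'\equiv c_j\kappa_j(\n)\pmod\n\qquad\text{whenever }Y(\n)=Y .
\end{equation}
In particular $c_j'\ne0$, and we shrink so that $c'_j\in\oo^\times$.  Do
this for each of the finitely many pairs $(Y,f)$.

\emph{Step 3: the constants.}  Suppose that for every chosen $Y$, one of
the elements $\kappa_jc_j/c_j'\in\wh{\oo^\times}$ attached to $\FF(Y)$ were
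nontrivial.  Lemma~\ref{lem:separate} would give an $\n$ modulo which all
of these are nontrivial, contradicting \eqref{eq:congruence} for $Y(\n)$.
So for some $Y$ we have $\kappa_j=c_j'/c_j$ for all $f\in\FF(Y)$ and all
$j$.  Then $\kappa_j$ lies in
$\oo^\times\cap\wh{\kappa(C)}=\kappa(C)\le\Gamma(Z)$.  Hence
$\xi_Z(a_j)=(c_j'/c_j)\,b_j\in\Gamma(Z)$, and $f$ passes to $Z$.
\end{proof}

\section{Minimal primes and isogenies}
\label{sect:isogeny}

This section describes the minimal primes of matched ideals, derives
Theorem~\ref{thm:main} from that description, and shows that the result is
sharp.

\subsection{Minimal primes}

For a prime $\p$ of $\Z[A]$, put $K(\p)=A\cap(1+\p)$ and
$\Gamma(\p)=A/K(\p)$, and let $\bar\p$ be the image of $\p$ in
$\Z[\Gamma(\p)]$.

\begin{theorem}
\label{thm:primes}
Let $I_1$ and $I_2$ be $\Phi$-matched.  There is a bijection between their
minimal primes such that, for corresponding primes $\p_1$ and $\p_2$, with
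$K_i=K(\p_i)$ and $\Gamma_i=\Gamma(\p_i)$, the following hold.
\begin{enumerate}
\item\label{pr-match}
The primes $\p_1$ and $\p_2$ are $\Phi$-matched, and
$\Phi(\wh{K_1})=\wh{K_2}$.
\item\label{pr-control}
Identify $\wh{\Gamma_1}$ with $\wh{\Gamma_2}$ through $\Phi$, and put
$D=\Gamma_1\cap\Gamma_2$.  Then $\Gamma_1/D$ and $\Gamma_2/D$ are free
abelian of the same rank, and there is a prime $\q$ of $\Z[D]$ with
$\bar\p_i=\q\,\Z[\Gamma_i]$ for $i=1,2$.
\end{enumerate}
In particular, the rings $\Lambda_1/\p_1$ and $\Lambda_2/\p_2$ are
isomorphic.
\end{theorem}

\begin{proof}
\emph{Step 1: enlarging a prime.}  We work in the ordinary group ring
$\Z[\wh A]$ of the abstract group $\wh A$.  For a prime $\p$ of $\Z[A]$,
write $K=K(\p)$, $\Gamma=\Gamma(\p)$, and $R=\Z[A]/\p$.  Let
$\p^\sharp\subseteq\Z[\wh A]$ be generated by $\p$ and the elements $x-1$
with $x\in\wh K$.  Then
\[
\Z[\wh A]/\p^\sharp=R\otimes_{\Z[\Gamma]}\Z[\wh\Gamma].
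\]
As $\wh\Gamma/\Gamma$ is torsion-free, $\wh\Gamma$ is a directed union of
subgroups of the form $\Gamma\times\Z^r$, and this ring is a directed union
of Laurent polynomial rings over $R$.  Hence $\p^\sharp$ is prime,
$\p^\sharp\cap\Z[A]=\p$, and $\wh A\cap(1+\p^\sharp)=\wh K$.

\emph{Step 2: $\Phi(I_1)\subseteq\p_2^\sharp$ for each minimal prime $\p_2$
of $I_2$.}  Let $\kk$ be the algebraic closure of the prime field of the
same characteristic as $R=\Lambda_2/\p_2$.  Choose a prime of $\kk[A_2]$
minimal over $\p_2$.  Since $R\otimes\kk$ is flat over $R$, it contracts to
$\p_2$, and so it is minimal over $I_2$.  It therefore defines a component
$Z$ of $V(I_2,\kk)$ with $R\subseteq\kk[Z]$ and $\Gamma(Z)=\Gamma_2$.  Let
$Y$ be given by Proposition~\ref{prop:pass}.  The $\kk$-algebra
homomorphism
\[
\kk[A_1]\longrightarrow\kk[Z]\otimes_{\Z[\Gamma_2]}\Z[\wh{\Gamma_2}]
\]
induced by $\xi_Z$ kills $\FF(Y)$, hence the ideal of $Y$, hence $I_1$.
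Its target contains $\Z[\wh{A_2}]/\p_2^\sharp$, because
$\Z[\wh{\Gamma_2}]$ is free over $\Z[\Gamma_2]$.  This proves the
inclusion.

\emph{Step 3: the bijection.}  The prime
$\Lambda_1\cap\Phi^{-1}(\p_2^\sharp)$ contains $I_1$, so it contains a
minimal prime $\p_1$ of $I_1$.  By Step~1, $\Phi(K_1)\subseteq\wh{K_2}$.
By continuity $\Phi(\wh{K_1})\subseteq\wh{K_2}$, and so
$\Phi(\p_1^\sharp)\subseteq\p_2^\sharp$.  The same argument for $\Phi^{-1}$
gives a minimal prime $\p_2'$ of $I_2$ with
$(\p_2')^\sharp\subseteq\Phi(\p_1^\sharp)\subseteq\p_2^\sharp$.
Intersecting with $\Lambda_2$ and using minimality, we get $\p_2'=\p_2$.
Therefore
\begin{equation}
\label{eq:sharp}
\Phi(\p_1^\sharp)=\p_2^\sharp .
\end{equation}
By symmetry, and since $\p^\sharp$ determines $\p$, this relation is a
bijection between the minimal primes.  It gives $\Phi(\wh{K_1})=\wh{K_2}$.
If a character of $A_i$ takes values in a finite ring, then $\p_i$ and
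$\p_i^\sharp$ generate the same ideal of that ring, because $K_i$ and
$\wh{K_i}$ have the same image.  So \eqref{eq:sharp} also shows that $\p_1$
and $\p_2$ are matched.

\emph{Step 4: descent to $D$.}  Write $\wh\Gamma$ for the common
completion.  By \eqref{eq:sharp}, $\bar\p_1$ and $\bar\p_2$ generate the
same prime ideal $J$ of $\Z[\wh\Gamma]$.  So $J$ is homogeneous for the
grading by cosets of $\Gamma_1$, and also for the grading by cosets of
$\Gamma_2$.  Decomposing an element of $J$ for one grading and then for the
other, we see that $J$ is homogeneous for the grading by cosets of $D$.
Thus $J$ is generated by the prime $\q=J\cap\Z[D]$, and
$\bar\p_i=J\cap\Z[\Gamma_i]=\q\,\Z[\Gamma_i]$.

The group $\Gamma_1/D$ embeds in $\wh\Gamma/\Gamma_2$, so it is free
abelian; likewise for $\Gamma_2/D$.  The two have the same rank $r$,
because $\Gamma_1$ and $\Gamma_2$ have the same rank.  Hence
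$\Gamma_i\cong D\times\Z^r$, and both rings $\Lambda_i/\p_i$ are isomorphic
to $(\Z[D]/\q)[\Z^r]$.
\end{proof}

\subsection{Jump loci up to isogeny}

\begin{proposition}
\label{prop:approx}
Given finitely many $\Phi$-matched pairs $(I_1,I_2)$ and $m\ge1$, there is
an injection $L\colon A_1\to A_2$ with finite cokernel, congruent to $\Phi$
modulo $m$, with the following property.  For each pair and each
algebraically closed $\kk$, the assignment $Z\mapsto L^\vee(Z)$ is a
bijection from the irreducible components of $V(I_2,\kk)$ to those of
$V(I_1,\kk)$, and corresponding components are isomorphic.
\end{proposition}

\begin{proof}
Here we write the groups additively.  Replacing $m$ by a multiple, assume
that $m\ge2$ and that $m$ kills $\Tors A_1$.

\emph{Step 1: a linear system.}  Let $\alpha$ index the finitely many pairs
of corresponding minimal primes.  With the notation of
Theorem~\ref{thm:primes}, let $B_i^\alpha\le A_i$ be the preimage of
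$D^\alpha$, and let
$\theta^\alpha\colon B_1^\alpha\to D^\alpha\le\Gamma_2^\alpha$ be the
projection.  Restriction and projection define a homomorphism
\[
\pi\colon\Hom(A_1,A_2)\longrightarrow
\bigoplus_\alpha\Hom(B_1^\alpha,\Gamma_2^\alpha).
\]
For finitely generated abelian groups we have
$\Hom(A,A')\otimes\wh\Z=\Hom(A,\wh{A'})$, and with this identification
$\pi\otimes\wh\Z$ sends $\Phi$ to $\theta=(\theta^\alpha)$.  Since
$\coker\pi$ embeds in its completion, $\theta=\pi(L_0)$ for some $L_0$.
Then $\Phi-L_0\in(\ker\pi)\otimes\wh\Z$.  Approximating this element modulo
$m$, we obtain $L$ with
\[
\pi(L)=\theta\qquad\text{and}\qquad L-\Phi\in m\Hom(A_1,\wh{A_2}).
\]

\emph{Step 2: injectivity.}  An integer matrix congruent modulo $m\ge2$ to
an element of $\GL_r(\wh\Z)$ has nonzero determinant.  So $L$ is injective
with finite cokernel on the quotients by torsion.  On $\Tors A_1$ it equals
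$\Phi$.  Thus $L$ itself is injective with finite cokernel.  Next,
$L(B_1^\alpha)\subseteq B_2^\alpha$.  Also
$\Phi(\wh{B_1^\alpha})=\wh{B_2^\alpha}$, both being the preimage of the
closure of $D^\alpha$.  The same determinant argument shows that $L$
induces an injection $A_1/B_1^\alpha\to A_2/B_2^\alpha$.

\emph{Step 3: components.}  Fix $\kk$.  For each $\alpha$ and each
irreducible component $W$ of $V(\q^\alpha,\kk)$, let $Z_i(W)$ be the set of
characters of $\Gamma_i^\alpha$ whose restriction to $D^\alpha$ lies in
$W$.  By Theorem~\ref{thm:primes}\ref{pr-control}, these sets cover
$V(\p_i^\alpha,\kk)$, and $Z_i(W)\cong W\times(\kk^\times)^r$ with $r$
independent of $i$.  Since $\pi(L)=\theta$, the map $L^\vee$ sends $Z_2(W)$
into $Z_1(W)$, compatibly with the projections to $W$.  The fibers of these
projections are cosets of $\Hom(A_i/B_i^\alpha,\kk^\times)$.  By Step~2 and
the divisibility of $\kk^\times$, the map is onto on each fiber.  Hence
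$L^\vee(Z_2(W))=Z_1(W)$.

Applying the construction to $\Phi^{-1}$ gives $L'\colon A_2\to A_1$ with
$(L')^\vee(Z_1(W))=Z_2(W)$ for all $\alpha$ and $W$.  So
$Z_2(W)\subseteq Z_2(W')$ if and only if $Z_1(W)\subseteq Z_1(W')$, even
when $W$ and $W'$ belong to different indices $\alpha$.  The components of
$V(I_i,\kk)$ are the maximal sets among those $Z_i(W)$ that come from
minimal primes of $I_i$.  They therefore correspond as claimed.
\end{proof}

\begin{proof}[Proof of Theorems~\textup{\ref{thm:main}} and~\textup{\ref{thm:loci}}]
By Proposition~\ref{prop:matched}, the loci are defined by finitely many
$\phi_\ab$-matched pairs $(I_1,I_2)$.  Proposition~\ref{prop:approx} gives
part~\ref{loci-isog}.

For part~\ref{loci-rigid}, suppose first that $u=\pm1$.  Then $I_1$ is
matched both with $I_2$ and with $(u\psi)(I_1)$, and these two ideals
coincide by \eqref{eq:inclusion}.

Now let $u\ne\pm1$, and identify $A_1$ with $A_2$ through $\psi$, so that
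$\phi_\ab(a)=a^u$.  This map preserves every closed subgroup.  For
corresponding minimal primes we thus have $K_1=K_2$, and
$\Gamma_1=\Gamma_2^u$ inside $\wh{\Gamma_2}$.  If $\gamma\in\Gamma_2$ had
infinite order and $\gamma^u\in\Gamma_2$, a nonzero multiple of $u$ would
be an integer, and then $u\in\Z\cap\wh\Z^\times=\{\pm1\}$.  So $D$ is the
finite group $\Tors\Gamma_2$.  Each $W$ above is then a point, and each
$Z_i(W)$ is a torsion-translated subtorus.

In characteristic zero, only the primes with $\q\cap\Z=0$ contribute.  Such
a $\q$ is the kernel of $\Z[D]\to\C$ for a character $\chi$ of $D$.  Under
our identification, $\bar\p_2$ and $\bar\p_1$ are generated by the kernels
attached to $\chi$ and to $\chi^u$.  These characters are Galois conjugate,
so $\p_1=\p_2$.  This proves Theorem~\ref{thm:main}, and
Theorem~\ref{thm:loci} follows from Proposition~\ref{prop:FC}.
\end{proof}

\begin{remark}
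The last assertion of Theorem~\ref{thm:loci}\ref{loci-rigid} needs
characteristic zero, as groups of the type found by Baumslag
\cite{Baumslag} show.  Let $G_1$ and $G_2$ be the groups $\Z/11\rtimes\Z$
in which the generator acts by $8=2^3$ and by $2$.  Any unit
$u\equiv3\bmod10$ defines a rigidified isomorphism of their completions.
The loci $\VV^1_1$ over $\overline\F_{11}$ are $\{1,8\}$ and $\{1,2\}$, up
to inversion, and $8\ne2^{\pm1}$ in $\F_{11}$.
\end{remark}

\subsection{The isogeny is necessary}

The example applies a Galois automorphism to one factor of a product of
curves, in the spirit of Bauer, Catanese, and Grunewald \cite{BCG}.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:sharp}}]
Let $C$ be a smooth projective curve of genus two over $\Q$ with a rational
base point.  Put $\Pi=\pi_1(C(\C))$ and $H=\Pi_\ab$, and write $\bar g$ for
the class of $g\in\Pi$ in $H/7H$.  Choose $\sigma\in\Aut(\C)$ that squares
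the seventh roots of unity.  It induces an automorphism $\tau$ of $\wh\Pi$.
The action $T$ of $\tau$ on $H/7H$ multiplies the Weil pairing by
$2^{\pm1}$, the sign depending on conventions.  So $\det T=4^{\pm1}$, which
is not $\pm1$ in $\F_7$.  Let
\[
G_1=\{(g,h)\in\Pi\times\Pi:\bar h=\bar g\},\qquad
G_2=\{(g,h)\in\Pi\times\Pi:\bar h=T\bar g\},
\]
and let $X_1$ and $X_2$ be the corresponding finite covers of $C\times C$.
They are aspherical smooth projective surfaces, and $\id\times\tau$ carries
$\wh{G_1}$ onto $\wh{G_2}$.

Let $K=\ker(\Pi\to H/7H)$.  The two projections $G_i\to\Pi$ are onto, with
kernels $1\times K$ and $K\times1$.  Every character of $\Pi$ has nonzero
$H_1$, the Euler characteristic being negative, and so does its pull-back
along an epimorphism.  Conversely, let $\rho$ be a character of $G_i$ that
is nontrivial on both kernels.  The K\"unneth formula gives
$H_1(K\times K;\C_\rho)=0$, and the transfer gives $H_1(G_i;\C_\rho)=0$.
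Thus $\VV^1_1(X_i,\C)$ has exactly two components, the pull-backs of
$\Hom(H,\C^\times)$ along the two projections.

Suppose that an isomorphism $\psi$ matches the loci.  Then it carries the
kernels of the two projections $A_1\to H$ to those of the two projections
$A_2\to H$, in some order.  So there are $P,Q\in\GL(H)$ such that the map
induced by $\psi$ between the images of $A_1$ and $A_2$ in $H\oplus H$ is
either $(x,y)\mapsto(Px,Qy)$ or $(x,y)\mapsto(Py,Qx)$.  The image of $A_1$
contains every $(x,x)$, and that of $A_2$ consists of the $(x,y)$ with
$y\equiv Tx\bmod7$.  In both cases $Q\equiv TP\bmod7$.  This gives
$\det T=\pm1$, a contradiction.
\end{proof}

\section{Alexander polynomials and \texorpdfstring{$\Sigma$}{Sigma}-invariants}
\label{sect:applications}

This section proves Theorems~\ref{thm:alex} and~\ref{thm:sigma}.  For a
finitely generated group $G$, with $A=G_\ab$ and augmentation ideal $I_G$,
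let $\mathfrak A(G)=\Z[A]\otimes_{\Z G}I_G$ be the Alexander module.

\subsection{Alexander polynomials}

Let $E_i\subseteq\Z[H_i]$ be the image of $\Fitt_1\mathfrak A(G_i)$.  By
definition, $\Delta_i$ is the greatest common divisor of the elements of
$E_i$.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:alex}}]
For a finite $\Z[A]$-module $M$, the group $\Hom(\mathfrak A(G),M)$
consists of the crossed homomorphisms $G\to M$, and these extend uniquely
to continuous ones on $\wh G$.  By Lemma~\ref{lem:count}, the ideals
$\Fitt_1\mathfrak A(G_i)$ are matched.  Restricting to characters trivial
on torsion, we see that $E_1$ and $E_2$ are matched by the induced
isomorphism $\wh{H_1}\to\wh{H_2}$, which we treat as an identification.  By
\eqref{eq:inclusion}, $E_1=0$ if and only if $E_2=0$.

Assume that they are nonzero.  The irreducible factors of $\Delta_i$
generate the minimal primes of $E_i$ of height one.  The bijection of
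Theorem~\ref{thm:primes} preserves the dimension of the quotient rings,
hence the height.  So it pairs these factors, say $f_1$ with $f_2$.  The
ideals $(f_1)$ and $(f_2)$ are matched, and therefore so are their $e$th
powers.  By \eqref{eq:inclusion}, $E_1\subseteq(f_1^e)$ if and only if
$E_2\subseteq(f_2^e)$.  Thus the multiplicities agree.

The group $K((f_i))$ is nontrivial exactly when $f_i$ divides some $h-1$
with $h\ne1$, that is, when $f_i$ is cyclotomic.  If its order is $n$, then
$\Gamma((f_i))\cong\Z/n\times\Z^{b-1}$, where $b=b_1(G_i)$.  Since
$\Gamma((f_1))\cong\Gamma((f_2))$, part~\ref{alex-cyc} follows.

For a non-cyclotomic pair we have $\Gamma((f_i))=H_i$.  So the group $D$ of
Theorem~\ref{thm:primes} is $H_1\cap H_2$, the same for all such pairs.
The prime $\q$ has height one in the factorial ring $\Z[D]$, so $\q=(f)$
and $f_1\doteq f\doteq f_2$.  Hence $\Delta_1^*$ and $\Delta_2^*$ are, up
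to units, one and the same element of $\Z[D]$.  The quotients $H_i/D$ are
torsion-free of equal rank, so the identity of $D$ extends to an
isomorphism $\psi\colon H_1\to H_2$.  This gives \ref{alex-non}.

Under the hypothesis of \ref{alex-reg}, the direct summand $D$ has full
rank, so $H_1=D=H_2$.  As $\Tors\wh{A_i}=\Tors A_i$, this means that
$\phi_\ab(A_1)=A_2$.  Finally, $E_1=E_2$ by \eqref{eq:inclusion}.
\end{proof}

\subsection{Metabelian groups}

Let $B=G'/G''$, a finitely generated $\Z[A]$-module.  Its Bieri--Strebel
invariant $\Sigma_B$ is the set of nonzero $\chi\in\Hom(A,\R)$ such that
$B$ is finitely generated over the monoid ring of $\{a:\chi(a)\ge0\}$.  We
use three known facts.
\begin{enumerate}[label=(\alph*)]
\item\label{f-bns}
$\Sigma^1(G/G'')=\Sigma_B$, up to a global sign fixed by conventions
\cite{BNS}.
\item\label{f-bg}
A nonzero $\chi$ lies outside $\Sigma_B$ if and only if it is induced by a
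valuation $\Z[A]/\Ann B\to\R\cup\{\infty\}$ that is nonnegative on $\Z$
\cite[Thm.~8.1]{BG}.
\item\label{f-bs}
$G/G''$ is finitely presented if and only if every nonzero $\chi$ lies in
$\Sigma_B\cup-\Sigma_B$ \cite[Thm.~A]{BS}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:sigma}}]
Let $X$ be a presentation complex of $G$ with finite $1$-skeleton, and let
$\rho\colon A\to\kk^\times$ be nontrivial.  Localize the Crowell sequence
$0\to B\to\mathfrak A(G)\to I_A\to0$ at the kernel of
$\rho\colon\Z[A]\to\kk$.  There $I_A$ becomes free of rank one, so the
sequence splits.  Together with \eqref{eq:depth}, this gives
\[
\dim B\otimes\kk_\rho=\dim\mathfrak A(G)\otimes\kk_\rho-1
=\dim H_1(X;\kk_\rho).
\]
So $V(\Ann B,\kk)$ and $\VV^1_1(X,\kk)$ agree away from the trivial
character.

A valuation on a ring factors through the fraction field of a quotient
domain, and extends to the algebraic closure of that field.  By \ref{f-bg},
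a nonzero $\chi$ therefore lies outside $\Sigma_B$ if and only if
$\chi=v\circ\rho$ for some algebraically closed field $\kk$, some real
valuation $v$ on $\kk$, and some $\rho\in\VV^1_1(X,\kk)$.

By Theorem~\ref{thm:loci}\ref{loci-isog}, one map $L^\vee$ carries
$\VV^1_1(X_2,\kk)$ onto $\VV^1_1(X_1,\kk)$ for all $\kk$.  Hence the linear
isomorphism $\chi\mapsto\chi\circ L$ matches the complements of the two
sets $\Sigma_B$, and so the sets themselves.  Part~\ref{sigma-bns} now
follows from \ref{f-bns}, and the first assertion of part~\ref{sigma-fp}
from \ref{f-bs}.  For the last assertion, $G_2$ embeds in the metabelian
group $\wh{G_1}$, so $G_2''=1$.
\end{proof}

\end{document}
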